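\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\FT}{\mathcal{F}}
\newcommand{\uh}{\underline{h}}
\newcommand{\rate}{\mathfrak{r}}
\renewcommand{\hat}{\widehat}
\renewcommand{\tilde}{\widetilde}
\DeclareMathOperator{\Lg}{Lg}
\DeclareMathOperator{\Real}{Re}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}

\begin{document}

\title{Minimax estimation of Lévy densities in every sampling regime}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, for all $n$ and $\Delta$, the minimax rate for estimating a Lévy density away from the origin from $n$ increments of step $\Delta$. The loss is $L_p$, $1\le p<\infty$, and the Besov regularity $s>0$ is arbitrary. The process may have a drift, a Brownian part and asymmetric jumps of infinite variation, and it needs no moments. For an activity index $\alpha\in(0,2]$ with $\alpha\ge 1-2/p$, and for $\Delta\le1\le n\Delta$, the rate is
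\[
(n\Delta)^{-\frac{s}{2s+1}}\ \vee\ \Big(\frac{\Delta}{\log(e+n\Delta^{1+(2s+1)/\alpha})}\Big)^{s/\alpha}.
\]
So the classical rate holds exactly when $n\Delta^{1+(2s+1)/\alpha}$ is bounded, whereas Duval and Mariucci required $n\Delta^2\le1$. A spectral-free estimator attains it throughout this range. For $\alpha<1-2/p$ a third regime appears. We also characterize the classical rate around any given Lévy process, construct an adaptive estimator, and find how close to the origin estimation remains possible.
\end{abstract}

\section{Introduction}

\subsection{Motivations}

Let $X$ be a Lévy process with Lévy density $f$, observed at the times $\Delta,2\Delta,\dots,n\Delta=T$. If the whole path were available, a density of regularity $s$ could be estimated away from the origin at the rate $T^{-s/(2s+1)}$, and no faster \cite{FL}. We call this the \emph{classical rate}. In discrete data, each large jump is blurred by the small jumps and by the Brownian part, and it can be confused with a sum of several jumps. How small must $\Delta$ be for the classical rate to survive, and which rate replaces it otherwise?

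Two families of estimators have been studied.
\begin{itemize}
\item \emph{Pathwise estimators} treat the large increments as if they were jumps \cite{FL,UK,DM}. Our starting point is the $L_p$ analysis of Duval and Mariucci \cite{DM}. When $f(x)\le M|x|^{-1-\alpha}$ near the origin and $p\ge2$, they obtain the classical rate if $n\Delta^2\le1$ and $s\ge 3/2-1/p$. For $\alpha\ge1$ they also use symmetry and a local Lipschitz condition. They leave open the optimality of their general bound and the analysis of a data-driven resolution level.
\item \emph{Spectral estimators} invert the Lévy--Khintchine formula. Comte and Genon-Catalot \cite{CG} combine this with small-time approximations. Neumann and Rei\ss\ \cite{NR} and Kappus and Rei\ss\ \cite{KR} show how the decay of the characteristic function governs the error for integrals of smooth test functions, the latter at arbitrary frequency. Optimal low-frequency rates for the density are given in \cite{Ka}. Trabs \cite{Tr}, Kato and Kurisu \cite{KK} and Steffen \cite{St} prove sup-norm upper bounds under moment assumptions. When the characteristic function decays exponentially, \cite{St} gives the rate $(\Delta/\log T)^{s/\alpha}$ for slow sampling and $T^{-s/(2s+2)}$ for fast polynomial sampling.
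\end{itemize}
For compound Poisson processes with globally smooth $f$, the restriction on $\Delta$ can be weakened by convolution-power corrections \cite{Du,CDG}, and Coca \cite{Co} obtains adaptive minimax rates at both high and low frequency. For general Lévy processes we know of no matching upper and lower bounds across the transition between the two regimes. We provide them here.

\subsection{Notations and definitions}

\paragraph*{Lévy--Itô decomposition}
Let $X$ have Gaussian variance $\sigma^2\ge0$, Lévy measure $\nu$ and an arbitrary drift. For $r>0$ write
\[
X_t=tb_r+X_t^{\le r}+X_t^{>r}.
\]
The centered martingale $X^{\le r}$ contains the Brownian part and the compensated jumps of size at most $r$. The independent compound Poisson process $X^{>r}$ contains the other jumps. Following Pruitt \cite{Pr}, we measure the activity at scale $r$ by
\[
H^\circ(r):=\frac1{r^2}\Big(\sigma^2+\int_{|x|\le r}x^2\nu(dx)\Big),\qquad H(r):=H^\circ(r)+\nu(|x|>r).
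\]
The variance of $X_t^{\le r}$ is $tr^2H^\circ(r)$. The function $H$ is nonincreasing and $r^2H(r)$ is nondecreasing.

\paragraph*{Nonparametric classes}
Fix $0<\eps<\overline A<\infty$ and $0<d\le\eps/2$. The estimation set and its neighborhoods are
\[
A:=\{\eps\le|x|\le\overline A\},\qquad A^t:=\{x:\operatorname{dist}(x,A)<t\},\qquad U:=A^d .
\]
Fix $p\in[1,\infty)$ and an arbitrary $\bar s\ge1$, and let $s\in[1/\bar s,\bar s]$. Put $N:=\lceil\bar s\rceil+4$ and $q:=p(p\bar s^2+2)$. We work in $B^s_{p,\infty}$, the largest of the Besov spaces with indices $s,p$. Its norm is
\[
\|g\|_{B}:=\|g\|_p+\sup_{t\neq0}|t|^{-s}\|\nabla_t^Ng\|_p,\qquad \nabla_tg:=g(\cdot+t)-g.
\]
For a set $E$, $\|g\|_{B(E)}$ is the infimum of this norm over the extensions of $g|_E$. Given $M,R>0$, we consider the following classes of Lévy processes. In all of them $H(1)\le M$ and $\nu$ has a density $f$ on $U$.
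\begin{itemize}
\item $\mathscr F$ is the class where $\|f\|_{B(U)}\le R$.
\item $\mathscr F^\partial\supset\mathscr F$ is the class where $\|f\|_{B(A)}\le R$ and $\|f\|_{L_p(U)}\le R$. As in \cite{DM}, smoothness is then required on $A$ only.
\item For $\alpha\in(0,2]$, $\mathscr F_\alpha$ and $\mathscr F^\partial_\alpha$ are the subclasses where
\begin{equation}\label{eq:alpha}
H(r)\le Mr^{-\alpha}\qquad\text{for }0<r\le 1\vee(4M\Delta)^{1/\alpha}.
\end{equation}
\end{itemize}
When $\Delta\le1/(4M)$, condition \eqref{eq:alpha} concerns only $r\le1$. It is then automatic for $\alpha=2$. For $\alpha<2$ it holds, with a suitable $M$, if $\sigma=0$ and the Lévy density is $O(|x|^{-1-\alpha})$ near $0$.

\paragraph*{Observation setting and loss function}
We observe $Y_i:=X_{i\Delta}-X_{(i-1)\Delta}$ for $1\le i\le n$. Write $\|\cdot\|$ for the norm of $L_p(A)$ and $\ell_p(\hat f,f):=(\E\|\hat f-f\|^p)^{1/p}$. Set $h_T:=T^{-1/(2s+1)}$, so that $h_T^s$ is the classical rate. The stochastic error at bandwidth $h$ is described by
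\[
V(h):=\frac1{\sqrt{Th}}+\frac{h^{1/p-1}}{\sqrt n},\qquad V^+(h):=\frac1{\sqrt{Th}}+\frac{h^{1/p-1}\sqrt{\log(1/h)}}{\sqrt n}.
\]
The positive constants $c,C,c_0,h_0$ depend only on $\eps,\overline A,d,p,\bar s,M,R$ and on the fixed kernel $\Phi$ below, and also on $\alpha$ and $\delta$ where these appear. The constants $c,C$ may change from line to line, and $c_0,h_0\le 1/100$ are taken small enough. We write $\FT g(u):=\int e^{iux}g(x)dx$ and $g_h:=h^{-1}g(\cdot/h)$ for kernels $g$.

\subsection{Estimation strategy and results}

Let $(P_t)$ be the semigroup of $X$ and $L$ its generator. If a smooth function $g$ vanishes near $0$, then $Lg(0)=\int g\,d\nu$. We proceed as follows.
\begin{enumerate}
\item Formally, $\Delta L=\log P_\Delta=\sum_{k\ge1}(-1)^{k+1}(P_\Delta-I)^k/k$. Estimators based on single increments correspond to the term $k=1$. We keep about $\log(1/h)$ terms, and estimate the $k$th by an iterated difference along $k$ consecutive increments. The second moments of these differences decay geometrically as soon as $\Delta H(h)$ is small.
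\item When $\Delta H(h)$ is not small, we invert a second difference of the logarithm of the empirical characteristic function. This needs no moments and removes the drift.
\item For the lower bounds we hide a perturbation of $f$ either at frequencies which the process damps, or under the noise produced by pairs of jumps.
\end{enumerate}
The series in step 1 is the decompounding series of \cite{BG,Du,CDG}, and low-order versions were used for diffusions in \cite{Sta}. Differences of the characteristic exponent appear in \cite{Be}. Oscillating perturbations are the usual tool for deconvolution lower bounds, see \cite{NR}.

Section \ref{sec:est} introduces the two estimators. In Section \ref{sec:main}, Theorem \ref{thm:main} gives upper and lower bounds for a general Lévy process, Theorem \ref{thm:rate} gives the exact rate on $\mathscr F_\alpha$, and Theorem \ref{thm:adapt} treats adaptation. The proofs are in Section \ref{sec:proofs}, except those of the lemmas, which are in Appendix \ref{app}.

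\section{Preliminary estimators}\label{sec:est}

Fix a real even Schwartz function $\Phi$ such that $\FT\Phi$ is supported in $[-1,1]$ and equals $1$ near $0$. For $0<\theta\le\theta_0:=1/(1\vee\overline A)$ set
\[
\rho(y):=1-\cos(\theta y),\qquad \mu(dy):=\rho(y)\nu(dy)+\tfrac12\theta^2\sigma^2\delta_0(dy).
\]
The measure $\mu$ is finite, and $\rho\ge c\theta^2$ on $A$.

\subsection{Statistical properties of the pathwise estimator}

\subsubsection{Construction of $\hat f_h$}

Let $K:=1+\lceil N\log_2(1/h)\rceil$. To each $x\in A$ we attach a test function $g_x$, in one of two ways. The scale $\uh$ records how fast its derivatives grow.

\emph{Interior kernel.} Take $\theta=\theta_0$, $g_x(y):=\Phi_h(x-y)\rho(y)/\rho(x)$ and $\uh:=h/3$.

\emph{Boundary kernel.} Let $J:=2K+3$. Convolve $\1_{[1/4,3/4]}$ $J$ times with the uniform density on $[-\frac1{8J},\frac1{8J}]$. Multiply the result by the polynomial of degree less than $N$ for which the product $\Phi^\partial$ has integral $1$ and vanishing moments of orders $1,\dots,N-1$. Let $\epsilon_x=\pm1$ point from $x$ towards the midpoint of its component of $A$. Take $g_x(y):=\Phi^\partial_h(\epsilon_x(y-x))$ and $\uh:=h/(41K)$.

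Let $n_1:=\lfloor n/2\rfloor$, let $\hat m$ be a sample median of $Y_1,\dots,Y_{n_1}$, and put $Y_i':=Y_{n_1+i}-\hat m$. The iterated differences of a function $g$ are
\[
D_kg(y_1,\dots,y_k):=\nabla_{y_1}\cdots\nabla_{y_k}g(0)=\sum_{S\subset\{1,\dots,k\}}(-1)^{k-|S|}g\Big(\sum_{j\in S}y_j\Big).
\]
With $m_k:=\lfloor(n-n_1)/k\rfloor$, the estimator is
\begin{equation}\label{eq:hatf}
\hat f_h(x):=\sum_{k=1}^K\frac{(-1)^{k+1}}{k\,m_k\Delta}\sum_{i=0}^{m_k-1}D_kg_x(Y'_{ik+1},\dots,Y'_{ik+k}).
\end{equation}

\subsubsection{Upper bound}

Neither the estimator \eqref{eq:hatf} nor the proof of the next result uses the characteristic function of $X$.

\begin{proposition}\label{prop:path}
Let $\Delta\le1$ and $1/T\le h\le h_0$. Suppose that $X\in\mathscr F$ and the interior kernel is used, or that $X\in\mathscr F^\partial$ and the boundary kernel is used. If $\Delta H(\uh)\le c_0$, then
\[
\ell_p(\hat f_h,f)\le C\big(h^s+V(h)\big).
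\]
\end{proposition}

\subsection{Statistical properties of the Fourier estimator}

Let $\varphi=e^{\Delta\psi}$ be the characteristic function of $Y_1$, and let $\hat\varphi(u):=n^{-1}\sum_je^{iuY_j}$. The Lévy--Khintchine formula gives
\begin{equation}\label{eq:second}
\frac{\varphi(u+\theta)\varphi(u-\theta)}{\varphi(u)^2}=\exp\big(-2\Delta\FT\mu(u)\big).
\end{equation}
Let $\Lg z$ be the principal logarithm of $z$ when this is defined and has modulus at most $2$, and $0$ otherwise. Define
\[
\tilde f_h(x):=-\frac1{4\pi\Delta\rho(x)}\Real\int e^{-iux}\FT\Phi(hu)\,\Lg\frac{\hat\varphi(u+\theta)\hat\varphi(u-\theta)}{\hat\varphi(u)^2}\,du .
\]

\begin{proposition}\label{prop:fourier}
Let $X\in\mathscr F$, $1/T\le h\le h_0$ and $\Delta\ge h^3$. If $\theta\le\theta_0$ satisfies $\Delta H(1/\theta)\le1/4$, then
\[
\ell_p(\tilde f_h,f)\le C\big(h^s+\theta^{-2}(1+\Delta)e^{6\Delta H(h)}V(h)\big).
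\]
\end{proposition}

\section{Minimax rates}\label{sec:main}

\subsection{Main theorem: general result}

Put $\Delta_0:=1\wedge1/(4M)$. Let $f_h^*$ be $\hat f_h$ with the interior kernel if $\Delta<h^3$, and $\tilde f_h$ with $\theta=\theta_0$ otherwise.

The lower bound is local around an arbitrary Lévy process $X^0$. For $\delta\in(0,1]$, let $\mathscr P_\delta(X^0)$ be the class of sums $X^0+Z$, where $Z$ is an independent compound Poisson process whose Lévy density $F$ satisfies
\[
\int(1+x^2)F(x)dx\le\delta,\qquad \|F\|_{B(U)}\le\delta .
\]
Since $X^0$ is fixed, estimating the Lévy density on this class amounts to estimating $F$.

\begin{theorem}\label{thm:main}
\begin{enumerate}
\item[(i)] If $X\in\mathscr F$, $\Delta\le\Delta_0$ and $1/T\le h\le h_0$, then
\[
\ell_p(f^*_h,f)\le C\big(h^s+e^{6\Delta H(h)}V(h)\big).
\]
\item[(ii)] Let $X^0$ be any Lévy process whose activity functions $H,H^\circ$ satisfy $H(1)\le M$. Let $n\ge1$, $\Delta>0$ and $0<h\le h_0$. Suppose that
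\[
\text{(a)}\quad Th^{2s+1}\le e^{c\Delta H(h)-C\Delta}\qquad\text{or}\qquad\text{(b)}\quad nh^{2s+2-2/p}\le e^{c\Delta H^\circ(h)-C\Delta}.
\]
Then $\inf_{\hat F}\sup_{\mathscr P_\delta(X^0)}\ell_p(\hat F,F)\ge ch^s$, where the infimum is over all estimators.
\end{enumerate}
\end{theorem}

Conditions (a) and (b) correspond to the two terms of $V(h)$. The first term is the noise of the jumps that fall in $A$. The second comes from two jumps in the same sampling interval, both outside $U$, whose sum falls in a window of width $h$ inside $A$. This can have probability of order $\Delta^2$, however smooth $f$ is on $U$. The factor $e^{6\Delta H(h)}$ is the price of undoing the blur.

\begin{cor}\label{cor:iff}
Fix $X^0\in\mathscr F$, with activity function $H$, and let $\Delta\to0$ and $T\to\infty$. The minimax risk over $\mathscr P_\delta(X^0)$ is $O(T^{-s/(2s+1)})$ if and only if
\[
\Delta\big(H(h_T)+h_T^{2/p-1}\big)=O(1).
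\]
\end{cor}

For example, take $p\le2$. The condition is $n\Delta^{s+3/2}=O(1)$ if $X^0$ has a Brownian part, and $\Delta\log T=O(1)$ if $X^0$ is a Gamma process.

\subsection{An explicit rate for all regimes}

Set $\mathcal I(h):=Th^{2s+1}\wedge nh^{2s+2-2/p}$ and
\[
h_1:=T^{-\frac1{2s+1}}\vee n^{-\frac1{2s+2-2/p}},\qquad h_2:=\Big(\frac{\Delta}{\log(e+\mathcal I(\Delta^{1/\alpha}))}\Big)^{1/\alpha},\qquad \rate(n,\Delta):=1\wedge(h_1\vee h_2)^s .
\]

\begin{theorem}\label{thm:rate}
Let $\alpha\in(0,2]$. For all $n\ge1$ and all $\Delta>0$,
\[
c\,\rate(n,\Delta)\le\inf_{\hat f}\sup_{X\in\mathscr F_\alpha}\ell_p(\hat f,f)\le C\,\rate(n,\Delta).
\]
If $\alpha\ge1-2/p$ and $\Delta\le1\le T$, then
\begin{equation}\label{eq:simple}
\rate(n,\Delta)\asymp T^{-\frac s{2s+1}}\vee\Big(\frac{\Delta}{\log(e+n\Delta^{1+(2s+1)/\alpha})}\Big)^{s/\alpha}.
\end{equation}
\end{theorem}

If $\alpha<1-2/p$, the term $n^{-s/(2s+2-2/p)}$ can dominate the other two. This happens for instance when $\Delta=h_T^\beta$ with $\alpha<\beta<1-2/p$.

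\subsubsection{Regimes where the classical rate holds}

\begin{cor}\label{cor:path}
Let $\gamma:=\alpha\vee(1-2/p)$, and let $\Delta\to0$ and $T\to\infty$. The classical rate is the minimax rate on $\mathscr F_\alpha$ if and only if
\[
n\Delta^{1+(2s+1)/\gamma}=O(1),
\]
and it is then attained by the spectral-free estimator $\hat f_h$. More generally, for suitable bandwidths,
\[
\sup_{\mathscr F_\alpha}\ell_p(\hat f_h,f)\le C\big(h_1\vee\Delta^{1/\alpha}\big)^s,\qquad
\sup_{\mathscr F^\partial_\alpha}\ell_p(\hat f_h,f)\le C\big(h_1\vee\Delta^{1/\alpha}\log(e/\Delta)\big)^s .
\]
\end{cor}

\subsubsection{Estimation in a neighborhood of the origin}

Now let $\eps\in(0,1]$ vary, and take $A=\{\eps\le|x|\le2\eps\}$. Let $\mathscr F_{\alpha,\eps}$ be the class of processes which satisfy \eqref{eq:alpha} and
\[
\|\eps^{1+\alpha}f(\eps\,\cdot)\|_{B(\{1/2<|x|<5/2\})}\le R .
\]
With this normalization a stable process belongs to $\mathscr F_{\alpha,\eps}$ for all $\eps$, with fixed $M,R$. The norm of its Lévy density in $L_p(A)$ has order $\eps^{1/p-1-\alpha}$.

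\begin{cor}\label{cor:origin}
With constants independent of $\eps$, $n$ and $\Delta$,
\[
\inf_{\hat f}\sup_{\mathscr F_{\alpha,\eps}}\ell_p(\hat f,f)\asymp\eps^{1/p-1-\alpha}\,\rate(n,\Delta\eps^{-\alpha}).
\]
As $n\to\infty$, the relative error $\rate(n,\Delta\eps^{-\alpha})$ tends to $0$ if and only if $T\eps^{-\alpha}\to\infty$ and $\eps\gg(\Delta/\log n)^{1/\alpha}$.
\end{cor}

\subsection{Adaptive selection of the bandwidth}

We use Lepski's method \cite{Le} with an estimate of $\Delta H(h)$. Let $\mathcal H$ be the set of bandwidths $2^{-j}h_0\ge T^{-\bar s/(\bar s+2)}$, $j\ge0$. For $h\in\mathcal H$ put $\check f_h:=f_h^*\1_{\{\|f_h^*\|\le2R\}}$ and
\[
\hat\lambda(h):=\max_{h'\in\mathcal H,\,h'\ge h}h'\int_{1/h'}^{2/h'}\log\frac{1}{|\hat\varphi(u)|\vee n^{-1/4}}\,du,\qquad
\hat V(h):=C_1e^{6\hat\lambda(h)/c_1^2}\,V^+(h).
\]
Here $c_1$ is the absolute constant of Lemma \ref{lem:exp} below, and $C_1$ is a large constant depending on the same parameters as $C$. Select
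\[
\hat h:=\max\big\{h\in\mathcal H:\ \|\check f_h-\check f_{h'}\|\le\hat V(h')\text{ for all }h'\in\mathcal H,\ h'\le h\big\}.
\]
If $\mathcal H$ is empty, the estimator is $0$. The procedure uses neither $s$ nor $\alpha$.

\begin{theorem}\label{thm:adapt}
Let $\Delta\le\Delta_0$ and $\kappa:=12/c_1^2$. For every $s\in[1/\bar s,\bar s]$ and every $X\in\mathscr F$,
\[
\ell_p(\check f_{\hat h},f)\le C\inf_{0<h\le h_0}\big\{h^s+e^{\kappa\Delta H(h)}V^+(h)\big\}.
\]
In particular, $\check f_{\hat h}$ attains the rate $\rate(n,\Delta)$ on every class $\mathscr F_\alpha$ with $\alpha>1-2/p$.

If $\alpha$ is known, there is a spectral-free variant. Restrict $\mathcal H$ to $h\ge3(M\Delta/c_0)^{1/\alpha}$, replace $f_h^*$ by $\hat f_h$ with the interior kernel, and replace $\hat\lambda$ by $0$. The risk on $\mathscr F_\alpha$ is then at most $C\Delta^{s/\alpha}+C\inf_{h\le h_0}\{h^s+V^+(h)\}$.
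\end{theorem}

\subsection{Discussion}

\subsubsection{General comments}

On the classes $\mathscr F_\alpha^\partial$, Corollary \ref{cor:path} gives the classical rate whenever $n\Delta^\beta\le1$ for some $\beta<1+(2s+1)/\gamma$. Theorem \ref{thm:rate} shows that this exponent cannot be increased. The range contains $n\Delta^2\le1$ as soon as $s>1/2$, for every $\alpha$ and $p$. For $s=2$ and $\alpha=1$, for instance, the critical condition is $n\Delta^6=O(1)$.

The conditions in \cite{DM} on $s$, on symmetry and on local Lipschitz continuity are not needed. In particular, the slower rates found there for non-smooth densities of infinite variation are not optimal in this range. The one assumption we add is that $f$ lies in $L_p$ on a neighborhood of $A$. It is automatic in the classes $\mathscr L_{M,\alpha}$ of \cite{DM} when $\overline A<2$.

\subsubsection{Discussion on optimality}

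The rate in Theorem \ref{thm:rate} is exact up to constants. The following points are not settled here.
\begin{itemize}
\item Beyond the classical range, the pathwise estimator is only shown to be optimal up to a logarithmic factor. The exact rate is reached there by Fourier inversion.
\item On $\mathscr F_\alpha^\partial$, the upper and lower bounds may differ by logarithmic factors near and beyond the critical regime.
\item For $\alpha\le1-2/p$ the adaptive estimator may lose a logarithmic factor.
\item If $H$ is slowly varying and $\Delta H(h_T)\to\infty$, the constants in the exponents of Theorem \ref{thm:main} affect the rate, and they do not match.
\end{itemize}
The case $p=\infty$ is not considered.

\section{Proofs}\label{sec:proofs}

\subsection{Auxiliary results}

We use three standard properties of the Besov norm, valid for $h\le1$ (see \cite{DL}).
\begin{itemize}
\item[(B1)] If $\int\chi=1$, $\int x^j\chi=0$ for $1\le j<N$, and $\int(1+|x|)^N|\chi|\le C$, then $\|\chi_h*g-g\|_p\le Ch^s\|g\|_B$.
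\item[(B2)] Multiplication by a function which is bounded together with its first $N$ derivatives is a bounded operator for $\|\cdot\|_B$.
\item[(B3)] $\|g\|_B\le Ch^{-s}(\|g\|_p+h^N\|g^{(N)}\|_p)$.
\end{itemize}

\begin{lemma}\label{lem:exp}
Let $a:=-\Real\psi$, and let $\psi^{\le h}$ be the characteristic exponent of $X^{\le h}$. There is an absolute constant $c_1\in(0,1/4]$ such that, for every $h>0$:
\begin{enumerate}
\item[(i)] $a\le2H(h)$ on $[-2/h,2/h]$, and the set $\{u\in[1/h,2/h]:a(u)\ge c_1H(h)\}$ has measure at least $c_1/h$;
\item[(ii)] the function $v\mapsto\psi^{\le h}(v/h)$ and all its derivatives are bounded by $2H^\circ(h)$ on $[-2,2]$, and its real part is at most $-c_1H^\circ(h)$ for $1\le|v|\le2$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:bias}
If $X\in\mathscr F$, $\theta\le\theta_0$ and $h\le1$, then $\|(\Phi_h*\mu)/\rho-f\|\le Ch^s$.
\end{lemma}

Let $\omega_h(x):=h^{-1}(1+|x|/h)^{-N}$. We have $\|\omega_h\|_t\le Ch^{1/t-1}$ for $t\ge1$, and $\omega_h(x-y)\le Ch^3$ for $x\in A$ and $y\notin A^{d/4}$. Call a measure $\Gamma$ \emph{$\beta$-regular} if
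\begin{equation}\label{eq:reg}
\Gamma\le\beta\big(\Delta\,\phi(y)dy+\pi+\pi'\big),
\end{equation}
where $\phi$ is a nonnegative function and $\pi,\pi'$ are positive measures with
\[
\|\phi\|_1\vee\|\phi\|_p\le1,\qquad\pi(\R)\le\Delta^2,\qquad\pi'(\R)\le\Delta h^{-3},\qquad\pi'(A^{d/4})=0 .
\]
The constants $\beta$ add when measures are added. If $\pi'=0$, the property is preserved by convolution with a probability measure.

\begin{lemma}\label{lem:struct}
Let $X\in\mathscr F^\partial$. Let $Y$ be infinitely divisible, with Gaussian variance $\Delta\sigma^2$ and Lévy measure at most $2\Delta\nu$. Suppose that $\PP(|Y|>d/16)\le B\Delta$ for some $B\ge1$. Then the law of $Y$, restricted to $A^{d/2}$, is $CB^2$-regular with $\pi'=0$.
\end{lemma}

\begin{lemma}\label{lem:sum}
Let $1/T\le h\le h_0$ and $m\le n$. Let $\zeta_1,\dots,\zeta_m$ be independent copies of a random function $\zeta$ on $A$. Suppose that $|\zeta|\le Z\,\omega_h*\Pi$, for a random variable $Z\in[0,1]$ and a random probability measure $\Pi$, and that $\Gamma:=\E[Z^2\Pi]$ is $\beta$-regular. Put $\mathcal S:=T^{-1}\sum_{i\le m}(\zeta_i-\E\zeta_i)$ and $\beta_*:=\beta^{1/q}+\beta^{1/2}$. Then
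\[
(\E\|\mathcal S\|^p)^{1/p}\le C(1+\Delta)\beta_*V(h).
\]
If $\Delta\le1$, then also $\PP\big(\|\mathcal S\|>C\beta_*V^+(h)\big)\le Ch^{q/p-1}$.
\end{lemma}

\subsection{Proof of Proposition \ref{prop:path}}

Put $\lambda:=\Delta H(\uh)\le c_0$. For small $h_0$ we have $h^{3/2}\le\uh\le h$, hence $H(\uh)\le Mh^{-3}$. Since $n\ge T\ge1/h$, we also have $K\le n/2$, hence $m_k\ge n/(4k)$.

\paragraph*{The test functions}
Both kernels satisfy
\begin{equation}\label{eq:g}
|g_x^{(j)}(y)|\le C\,\uh^{-j}\omega_h(x-y),\qquad0\le j\le2K+2 .
\end{equation}
For the interior kernel, integration by parts in the Fourier integral gives
\[
|\Phi^{(j)}(x)|\le C(1+j)^N(1+|x|)^{-N}\le C2^j(1+|x|)^{-N},
\]
and \eqref{eq:g} follows from the Leibniz formula. For the boundary kernel, the smoothed indicator takes values in $[0,1]$, is supported in $[0,1]$ and equals $1$ on $[3/8,5/8]$. The Gram matrix which determines the polynomial is therefore uniformly invertible, and the polynomial has bounded coefficients. The $j$th derivative of the smoothed indicator is bounded by $(8J)^j$ for $j<J$. Hence $|(\Phi^\partial)^{(j)}|\le C(8J+1)^j\le C(41K)^j$.

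\paragraph*{Centering}
Let $P$ be the law of $Y_1$. Let $\mathcal E$ be the event that both $P((-\infty,\hat m])$ and $P([\hat m,\infty))$ are at least $1/4$. Hoeffding's inequality gives $\PP(\mathcal E^c)\le2e^{-n_1/8}$. We always have $|\hat f_h|\le C2^K/(\Delta h)\le Cn^{N+2}$. So $\mathcal E^c$ contributes at most $Cn^{-1/2}\le CV(h)$ to the risk.

From now on we condition on $Y_1,\dots,Y_{n_1}$ and assume $\mathcal E$. The $Y_i'$ are then increments of the Lévy process $X'_t=X_t-t\hat m/\Delta$. If $Y,\bar Y$ are independent with law $P$, then $\PP(|Y_1'|>t)\le4\PP(|Y-\bar Y|>t)$ by the definition of $\mathcal E$. Splitting the jumps of $Y-\bar Y$ at level $r$ gives
\begin{equation}\label{eq:trunc}
\E\big[(Y_1'/r)^2\wedge1\big]\le8\Delta H(r),\qquad r>0 .
\end{equation}
By Chebyshev's inequality, $\PP(|Y-\Delta b_{\uh}|>4\uh\sqrt\lambda)\le\lambda+1/16<1/4$. Hence the drift $b':=b_{\uh}-\hat m/\Delta$ of $X'$ satisfies $\Delta|b'|\le4\uh\sqrt\lambda$.

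\paragraph*{Control of the bias}
The generator of $X'$ is
\[
Lg=b'g'+\frac{\sigma^2}2g''+\int\big(g(\cdot+y)-g-yg'\1_{|y|\le\uh}\big)\nu(dy).
\]
Suppose that $\|g^{(j)}\|_\infty\le B\uh^{-j}$ for $j\le i+2$. Then for $j\le i$,
\[
\|(\Delta Lg)^{(j)}\|_\infty\le(4\sqrt\lambda+2\lambda)B\uh^{-j}\le5\sqrt\lambda\,B\uh^{-j}.
\]
Iterating from \eqref{eq:g}, we obtain $\|(\Delta L)^{K+1}g_x\|_\infty\le Ch^{-1}(5\sqrt\lambda)^{K+1}$.

Let $\Theta(t):=\E g_x(X_t')$. By Dynkin's formula, $\Theta^{(j)}(t)=\E L^jg_x(X'_t)$ for $j\le K+1$. The expectation of $D_kg_x(Y_1',\dots,Y_k')$ is $\nabla_\Delta^k\Theta(0)$. By Newton's formula, $\E\hat f_h(x)$ is thus the derivative at $0$ of the polynomial which interpolates $\Theta$ at $0,\Delta,\dots,K\Delta$. The interpolation error formula and $5\sqrt\lambda\le1/2$ give
\[
|\E\hat f_h(x)-Lg_x(0)|\le\Delta^K\|\Theta^{(K+1)}\|_\infty\le Ch^{-1}H(\uh)\,2^{-(K-1)}\le Ch^{N-4}\le Ch^s .
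\]
Since $g_x(0)=g_x'(0)=0$, we have $Lg_x(0)=\frac12\sigma^2g_x''(0)+\int g_xd\nu$. For the interior kernel this equals $(\Phi_h*\mu)(x)/\rho(x)$, and Lemma \ref{lem:bias} applies. For the boundary kernel, $g_x$ is supported in $A$, and we apply (B1) to an extension of $f|_A$ on each half of each component. In both cases $\|\E\hat f_h-f\|\le Ch^s$.

\paragraph*{Control of the stochastic term}
Fix $k\le K$. Put
\[
Y_S':=\sum_{j\in S}Y_j',\qquad Z:=\prod_{j\le k}\Big(\frac{|Y_j'|}{\uh}\wedge1\Big),\qquad\Pi:=2^{-k}\sum_{S\subset\{1,\dots,k\}}\delta_{Y_S'}.
\]
In $D_kg_x(Y_1',\dots,Y_k')$, expand the differences with $|Y_j'|>\uh$, and bound the others by the mean value theorem and \eqref{eq:g}. A shift of length at most $k\uh$ changes $\omega_h$ by a factor at most $(1+k)^N$. Therefore
\begin{equation}\label{eq:Dk}
|D_kg_x(Y_1',\dots,Y_k')|\le C^kZ\,(\omega_h*\Pi)(x).
\end{equation}

We claim that $\Gamma=\E[Z^2\Pi]$ is $C^k(8\lambda)^{(k-2)_+}$-regular. By \eqref{eq:trunc}, its total mass is at most $(8\lambda)^k\le C(8\lambda)^{k-1}\Delta h^{-3}$. So its part outside $A^{d/4}$ can be assigned to $\pi'$. For the part inside, fix $S$ and call $j\in S$ \emph{large} if $|Y_j'|>\eta:=d/(4k)$.
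\begin{itemize}
\item If no index is large, then $|Y_S'|\le d/4$, so $Y'_S\notin A^{d/4}$.
\item By \eqref{eq:trunc}, the case of two or more large indices has mass at most
\[
k^2(8\Delta H(\eta))^2(8\lambda)^{k-2}\le Ck^6\Delta^2(8\lambda)^{k-2}.
\]
We assign it to $\pi$.
\item If $j$ is the only large index and $Y_S'\in A^{d/4}$, then $Y_j'\in A^{d/2}$. This contribution is bounded by the law of $Y_1'$ restricted to $A^{d/2}$, convolved with a measure of mass at most $(8\lambda)^{k-1}$. By \eqref{eq:trunc}, Lemma \ref{lem:struct} applies with $B=C$. So the contribution is $C(8\lambda)^{k-1}$-regular.
\end{itemize}
Summing over $j$ and averaging over $S$ proves the claim.

By \eqref{eq:Dk} and Lemma \ref{lem:sum}, the centered $k$th term of \eqref{eq:hatf} has risk at most $C^k(8c_0)^{(k-2)_+/q}V(h)$. The constant $C$ does not depend on $c_0$. For small $c_0$ these bounds sum to at most $CV(h)$, which proves the proposition.

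The second part of Lemma \ref{lem:sum} and a union bound over $k\le K\le C/h$ give in the same way
\begin{equation}\label{eq:dev1}
\PP\big(\|\hat f_h-f\|>C(h^s+V^+(h))\big)\le Ch^{q/p-2}+2e^{-n_1/8}\le Ch^{p\bar s}.
\end{equation}
\hfill$\Box$

\subsection{Proof of Proposition \ref{prop:fourier}}

Put $\lambda:=\Delta H(h)$. The estimator does not change if a constant is subtracted from all the $Y_i$, so we may assume $b_h=0$.

\paragraph*{Expansion of $\tilde f_h$}
Let $\xi:=\hat\varphi/\varphi-1$ and $\xi_j(u):=\xi(u+j\theta)$ for $j\in\{-1,0,1\}$. Let $z:=-2\Delta\FT\mu(u)$. Since $\mu(\R)=a(\theta)\le2H(1/\theta)$, we have $|z|\le1$. By \eqref{eq:second}, the argument of $\Lg$ is $e^z(1+\xi_1)(1+\xi_{-1})(1+\xi_0)^{-2}$. We claim that
\begin{equation}\label{eq:lin}
\big|\Lg(\cdots)-z-(\xi_1+\xi_{-1}-2\xi_0)\big|\le C\max_j|\xi_j|^2 .
\end{equation}
If $\max_j|\xi_j|\le1/8$, then $z+\log(1+\xi_1)+\log(1+\xi_{-1})-2\log(1+\xi_0)$ has modulus less than $2$. It therefore equals $\Lg(\cdots)$, and \eqref{eq:lin} is Taylor's formula. Otherwise \eqref{eq:lin} follows from $|\Lg|\le2$ and $|z|\le1$.

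The term $z$ contributes $(\Phi_h*\mu)/\rho$ to $\tilde f_h$. By Lemma \ref{lem:bias} this is within $Ch^s$ of $f$.

\paragraph*{Control of the remainder}
On $[-2/h,2/h]$ we have $|\varphi|\ge e^{-2\lambda}$, by Lemma \ref{lem:exp}. Also $\E|\hat\varphi(u)-\varphi(u)|^{2q}\le Cn^{-q}$. Let $\mathcal R$ be the contribution of the right side of \eqref{eq:lin} to $\tilde f_h$. Minkowski's inequality gives
\begin{equation}\label{eq:rem}
(\E\|\mathcal R\|^q)^{1/q}\le\frac C{\theta^2\Delta}\cdot\frac1h\cdot\frac{e^{4\lambda}}n=\frac{Ce^{4\lambda}}{\theta^2\,Th}\le C\theta^{-2}e^{4\lambda}V(h).
\end{equation}

\paragraph*{Control of the linear term}
After a change of variable, the contribution of $\xi_j$ is bounded in modulus by
\[
\frac{C}{\theta^2T}\Big|\sum_{i\le n}\big(G_j(x-Y_i)-\E G_j(x-Y_i)\big)\Big|,\qquad\FT G_j(u):=\frac{\FT\Phi(hu-jh\theta)}{\varphi(u)}.
\]
Write $\varphi=\varphi_1\varphi_2$, where the factors correspond to $X_\Delta^{\le h}$ and $X_\Delta^{>h}$. By Lemma \ref{lem:exp}(ii), the function $v\mapsto\FT\Phi(v-jh\theta)/\varphi_1(v/h)$ and its first $N$ derivatives are bounded by $C(1+\lambda)^Ne^{2\lambda}\le Ce^{3\lambda}$. This function is supported in $[-2,2]$. So the inverse Fourier transform of $\FT\Phi(hu-jh\theta)/\varphi_1(u)$ is bounded by $Ce^{3\lambda}\omega_h$.

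Let $\nu_h$ be the restriction of $\nu$ to $\{|y|>h\}$, and let $Q$ be the law of $X_\Delta^{>h}$. Then $1/\varphi_2$ is the Fourier transform of $e^{\Delta\nu_h(\R)}\sum_i(-\Delta\nu_h)^{*i}/i!$. The total variation measure of this series is at most $e^{2\lambda}Q$. Consequently
\[
|G_j(x-Y_1)|\le Ce^{5\lambda}(\omega_h*\Pi)(x),\qquad\Pi:=Q*\delta_{Y_1}.
\]

The measure $\Gamma=\E\Pi$ is the law of an infinitely divisible variable $Y$ with Lévy measure $\Delta(\nu+\nu_h)$. Outside an event of probability at most $2M\Delta$, this variable has no jump larger than $1$. What remains has variance at most $2M\Delta$. By Cauchy--Schwarz, its squared mean is
\[
\Big(2\Delta\int_{h<|y|\le1}y\,\nu(dy)\Big)^2\le4M\Delta\lambda .
\]
So Lemma \ref{lem:struct} applies with $B=C(1+\lambda)$. The part of $\Gamma$ outside $A^{d/2}$ has mass at most $1\le\Delta h^{-3}$. Hence $\Gamma$ is $C(1+\lambda)^2$-regular. Apply Lemma \ref{lem:sum} with $Z=1$ to the real and imaginary parts. It bounds the risk of the linear term by $C\theta^{-2}(1+\Delta)e^{6\lambda}V(h)$, which proves the proposition.

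Suppose moreover that $\Delta\le1$, $\theta=\theta_0$ and $Th\ge h^{-2/\bar s}$. The second part of Lemma \ref{lem:sum}, and Markov's inequality applied to \eqref{eq:rem}, give
\begin{equation}\label{eq:dev2}
\PP\big(\|\tilde f_h-f\|>C(h^s+e^{6\lambda}V^+(h))\big)\le Ch^{q/p-1}+C(Th)^{-q/2}\le Ch^{p\bar s}.
\end{equation}
\hfill$\Box$

\subsection{Proof of Theorem \ref{thm:main} and Corollary \ref{cor:iff}}

If $\Delta<h^3$, then $\Delta H(h/3)\le9Mh\le c_0$ for small $h_0$, and Proposition \ref{prop:path} applies. Otherwise Proposition \ref{prop:fourier} applies, because $\Delta H(1/\theta_0)\le\Delta M\le1/4$. This proves (i).

For (ii), let $H,H^\circ,\nu,\sigma$ refer to $X^0$. Adding independent noise of a fixed law cannot make estimation easier. We may therefore replace $X^0$ by $(X^0)^{\le1}$ in case (a) and by $(X^0)^{\le h}$ in case (b). Let $\Lambda$ be the law at time $\Delta$ of the process that is kept. Let $P_F$ be the convolution of $\Lambda$ with the compound Poisson law of Lévy density $\Delta F$.

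\begin{lemma}\label{lem:chi}
Let $F>0$ with $\|F\|_1\le1$, and let $|g|\le F$ with $\int g=0$. For $r\in\{1,2\}$,
\[
\chi^2(P_{F+g},P_F)\le8\Delta^{2-r}e^{4\Delta}\int\frac{(\Lambda*g)^2}{\Lambda*F^{*r}} .
\]
\end{lemma}

Let $w(x):=(1+x^2)^{-2}$. We use two facts about this weight. First, $w(x-y)\ge w(x)w(y)/4$. By Chebyshev's inequality, a centered law $\Lambda$ with variance at most $t^2v$ thus satisfies
\begin{equation}\label{eq:w1}
\Lambda*w_t\ge c(1+v)^{-2}w_t .
\end{equation}
Second, Plancherel's formula gives
\begin{equation}\label{eq:w2}
\int\frac{g^2}w\le C\int\big(|\FT g|^2+|(\FT g)''|^2\big).
\end{equation}
Below, $\delta_1$ is a small multiple of $\delta$, and $\tau>0$ is a constant chosen last. The constants $c,C$ do not depend on $\tau$.

\paragraph*{Case (a): choice of the frequencies}
Let $\psi_1$ be the exponent of $(X^0)^{\le1}$ and let $a:=-\Real\psi_1$. Then $|\psi_1''|\le M$, and by Cauchy--Schwarz
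\begin{equation}\label{eq:CS}
|\psi_1'(u)|\le\sigma^2|u|+\int_{|y|\le1}|y|\,|e^{iuy}-1|\,\nu(dy)\le\sqrt{2Ma(u)} .
\end{equation}
In particular $\sqrt a$ is Lipschitz with constant $\sqrt{M/2}$.

Let $I:=[\eps,\overline A]$ and $u_j:=2\pi j/|I|$. Cover $\R$ by the cells $[u_j-\pi/|I|,u_j+\pi/|I|]$. The activity of $(X^0)^{\le1}$ at scale $h$ is at least $H(h)-M$. By Lemma \ref{lem:exp}(i) and the Lipschitz bound, there is a set $\mathcal J$ of $m$ indices, with $c/h\le m\le C/h$ and $u_j\in[1/(2h),3/h]$, such that
\begin{equation}\label{eq:cells}
a\ge cH(h)-C\qquad\text{on the cell of each }j\in\mathcal J .
\end{equation}

\paragraph*{Case (a): the hypotheses}
For $\mathbf e\in\{-1,1\}^{\mathcal J}$ let $t_{\mathbf e}(x):=m^{-1/2}\sum_{j\in\mathcal J}e_j\cos(u_jx)$. This function has period $|I|$. By Khintchine's inequality, at least half of the sign vectors satisfy $\|t_{\mathbf e}\|_{L_q(I)}\le C$. A Hamming ball of radius $m/4$ has at most $2^me^{-m/8}$ points. Among those vectors we can therefore select at least $e^{m/8}/2$ with mutual Hamming distances at least $m/4$.

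For distinct selected vectors, orthogonality gives $\|t_{\mathbf e}-t_{\mathbf e'}\|_{L_2(I)}\ge c$. Since $q\ge3$ and $\|\cdot\|_2^2\le\|\cdot\|_1^{1/2}\|\cdot\|_3^{3/2}$, also $\|t_{\mathbf e}-t_{\mathbf e'}\|_{L_1(I)}\ge c$. The inequalities of Bernstein and Nikolskii for trigonometric polynomials give
\[
\|t_{\mathbf e}^{(i)}\|_{L_p(I)}\le Ch^{-i}\quad(i\le N),\qquad\|t_{\mathbf e}\|_\infty\le Ch^{-1/q}\le Ch^{-s}.
\]

Let $\chi\ne0$ be a real even Schwartz function such that $\FT\chi$ is nonnegative and supported in $\{|u|\le(\pi/|I|)\wedge(1/\overline A)\}$. Then $\chi\ge c$ on $I$. Put
\[
F:=\delta_1w,\qquad g_{\mathbf e}:=\tau h^s\chi\,t_{\mathbf e}.
\]
We have $\int g_{\mathbf e}=0$ and $|g_{\mathbf e}|\le C\tau w$, and $\|g_{\mathbf e}\|_B\le C\tau$ by (B3). For small $\tau$, each $F+g_{\mathbf e}$ thus defines an element of $\mathscr P_\delta(X^0)$, and $|g_{\mathbf e}|\le F$. These densities are at mutual distance at least $c\tau h^s$ in $L_p(A)$.

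\paragraph*{Case (a): the information}
The function $\FT g_{\mathbf e}$ and its first two derivatives are bounded by $C\tau h^sm^{-1/2}$. They are supported on the $m$ selected cells and their reflections. On these cells, \eqref{eq:CS} and \eqref{eq:cells} show that $\FT\Lambda=e^{\Delta\psi_1}$ and its first two derivatives are bounded by
\[
C(1+\Delta)e^{-\Delta a/2}\le Ce^{C\Delta-c\Delta H(h)}.
\]
Apply Lemma \ref{lem:chi} with $r=1$, then \eqref{eq:w1} with $t=1$ and $v=M\Delta$, then \eqref{eq:w2}. We obtain
\[
n\chi^2(P_{F+g_{\mathbf e}},P_F)\le C\tau^2Th^{2s}e^{C\Delta-c\Delta H(h)}.
\]
Under (a) this is at most $C\tau^2/h\le C\tau^2m$. It bounds the Kullback--Leibler divergence between the laws of the samples. The logarithm of the number of hypotheses is at least $m/10$ for small $h_0$. For small $\tau$, Fano's inequality \cite[Chapter 2]{Ts} gives the lower bound $ch^s$.

\paragraph*{Case (b)}
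Let $x_0$ be the midpoint of $I$, let $z:=3\overline A+3$, and let $\lambda^\circ:=\Delta H^\circ(h)$. Now let $\chi\ne0$ be a real Schwartz function with $\FT\chi$ supported in $\{1\le|v|\le2\}$. Put
\begin{align*}
F&:=\delta_1\big(w_h(\cdot-z)+w_h(\cdot-x_0+z)+h^{s+1-1/p}w_h(\cdot-x_0)\big),\\
g&:=\tau h^{s+1-1/p}\chi_h(\cdot-x_0).
\end{align*}
The first two bumps of $F$ are centered at distance at least $3$ from $U$. On $A^{d+1}$ they and their first $N$ derivatives are bounded by $C$. The third bump and $g$ are controlled by (B3). So for small $\delta_1$ and $\tau$, both $F$ and $F+g$ define elements of $\mathscr P_\delta(X^0)$. Moreover $|g|\le F$, $\int g=0$ and $\|g\|\ge c\tau h^s$.

The centers of the first two bumps add up to $x_0$, so $F*F\ge c\,w_h(\cdot-x_0)$. By \eqref{eq:w1},
\[
\Lambda*F*F\ge c(1+\lambda^\circ)^{-2}w_h(\cdot-x_0).
\]
Next, $\Lambda*g=\tau h^{s+1-1/p}\tilde\chi_h(\cdot-x_0)$, where $\FT\tilde\chi(v)=\FT\chi(v)\exp(\Delta\psi^{\le h}(v/h))$. By Lemma \ref{lem:exp}(ii) and \eqref{eq:w2}, we have $\int\tilde\chi^2/w\le C(1+\lambda^\circ)^4e^{-2c_1\lambda^\circ}$. Lemma \ref{lem:chi} with $r=2$ gives
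\[
n\chi^2(P_{F+g},P_F)\le C\tau^2nh^{2s+2-2/p}e^{4\Delta-c_1\lambda^\circ}.
\]
Under (b) this is at most $C\tau^2$. Le Cam's two-point bound \cite[Chapter 2]{Ts} completes the proof of (ii).

\paragraph*{Proof of Corollary \ref{cor:iff}}
The processes in $\mathscr P_\delta(X^0)$ have activity at most $H+1$, and they belong to $\mathscr F$ with $M+1$ and $R+1$ in place of $M$ and $R$. Since $V(h_T)=h_T^s\big(1+(\Delta h_T^{2/p-1})^{1/2}\big)$, part (i) with $h=h_T$ proves sufficiency.

Conversely, fix $B\ge1$ and take $h=Bh_T$. If $\Delta H(h_T)\to\infty$ along a subsequence, then $\Delta H(h)\ge B^{-2}\Delta H(h_T)\to\infty$, while $Th^{2s+1}=B^{2s+1}$. So (a) eventually holds. If $\Delta h_T^{2/p-1}\to\infty$ along a subsequence, then $nh^{2s+2-2/p}\to0$, so (b) eventually holds. In both cases the risk is eventually at least $cB^sh_T^s$ along the subsequence, and $B$ is arbitrary. \hfill$\Box$

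\subsection{Proof of Theorem \ref{thm:rate} and Corollaries \ref{cor:path} and \ref{cor:origin}}

Put $\bar h:=h_1\vee h_2$.

\begin{lemma}\label{lem:solve}
For every $\kappa'>0$ there is $B\ge1$, independent of $n$ and $\Delta$, such that
\[
\mathcal I(h)\ge e^{\kappa'\Delta h^{-\alpha}}\ \text{ for }h\ge B\bar h,\qquad\mathcal I(h)\le e^{\kappa'\Delta h^{-\alpha}}\ \text{ for }h\le\bar h/B .
\]
\end{lemma}

\paragraph*{Upper bound}
Take $\kappa'=12M+2$ and $h=B\bar h$. If $h>h_0$, the zero estimator has risk at most $R\le C\rate(n,\Delta)$. Otherwise $Th\ge\mathcal I(h)\ge1$, and
\[
V(h)\le2h^s\mathcal I(h)^{-1/2}\le2h^se^{-(6M+1)\Delta h^{-\alpha}}.
\]
If $\Delta<h^3$, use Proposition \ref{prop:path}. Otherwise use Proposition \ref{prop:fourier} with $1/\theta=1\vee\overline A\vee(4M\Delta)^{1/\alpha}$, which is admissible by \eqref{eq:alpha}. Then $\theta^{-2}(1+\Delta)\le Ce^{\Delta}\le Ce^{\Delta h^{-\alpha}}$ and $H(h)\le Mh^{-\alpha}$. In both cases the risk is at most $Ch^s$.

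\paragraph*{Lower bound}
For $\alpha<2$, let $X^0$ have Lévy density $\delta'|x|^{-1-\alpha}\1_{|x|\le1\wedge\eps/2}$ and no Brownian part. For $\alpha=2$, let $X^0$ be a Brownian motion of variance $\delta'$. For small $\delta'$ we have $H(r)\le\frac M2r^{-\alpha}$ for all $r>0$. Also $H(h)\ge H^\circ(h)\ge ch^{-\alpha}$ for $h\le h_0$.

Take $\delta=1\wedge R\wedge M/2$. The compound Poisson perturbations have activity at most $\delta(1\wedge r^{-2})\le\delta r^{-\alpha}$. Hence $\mathscr P_\delta(X^0)\subset\mathscr F_\alpha$, and its elements satisfy the inequality in \eqref{eq:alpha} for all $r>0$.

After decreasing $h_0$, both exponents in (a) and (b) are at least $\kappa'\Delta h^{-\alpha}$ for $h\le h_0$, with some $\kappa'>0$. By Lemma \ref{lem:solve}, one of (a) and (b) holds at $h=h_0\wedge\bar h/B$. Theorem \ref{thm:main}(ii) gives the lower bound.

\paragraph*{Proof of \eqref{eq:simple}}
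The assumptions give $\mathcal I_*:=\mathcal I(\Delta^{1/\alpha})=T\Delta^{(2s+1)/\alpha}$. If $\mathcal I_*\le1$, then $nh_T^{2s+2-2/p}=h_T^{1-2/p}/\Delta\ge h_T^\alpha/\Delta\ge1$, so $h_1=h_T$. If $\mathcal I_*>1$, then $h_1\le\Delta^{1/\alpha}\mathcal I_*^{-1/(2s+2)}\le Ch_2$. In both cases $\bar h\asymp h_T\vee h_2\le1$.

\paragraph*{Proof of Corollary \ref{cor:path}}
Apply Proposition \ref{prop:path} with $h=h_1\vee B\Delta^{1/\alpha}$ for the interior kernel, and with $h=h_1\vee B\Delta^{1/\alpha}\log(e/\Delta)$ for the boundary kernel. In the second case $K\le C\log(e/\Delta)$. In both cases $\uh\ge cB\Delta^{1/\alpha}$, so $\Delta H(\uh)\le c_0$ for large $B$. Also $V(h)\le2h^s$. This gives the two bounds.

The stated condition is equivalent to $\Delta h_T^{-\gamma}=O(1)$. It implies $h_1\vee\Delta^{1/\alpha}\le Ch_T$, so it is sufficient. It is necessary by Corollary \ref{cor:iff}, applied to the process $X^0$ above.

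\paragraph*{Proof of Corollary \ref{cor:origin}}
The process $\eps^{-1}X_{\eps^\alpha t}$ has Lévy density $\eps^{1+\alpha}f(\eps\,\cdot)$ and activity function $\eps^\alpha H(\eps\,\cdot)$. It is observed with step $\Delta':=\Delta\eps^{-\alpha}$. It belongs to the class $\mathscr F_\alpha$ for this step, with estimation set $\{1\le|x|\le2\}$ and $d=1/2$. Conversely, the processes used in the lower bound satisfy \eqref{eq:alpha} for all $r>0$, so they rescale into $\mathscr F_{\alpha,\eps}$. The loss is multiplied by $\eps^{1/p-1-\alpha}$, and the first claim follows.

Now compute $h_1$, $h_2$ and $\mathcal I_*$ for the step $\Delta'$. As $n\to\infty$, $h_1\to0$ exactly when $n\Delta'\to\infty$. Since $\log(e+\mathcal I_*)\le C\log(e+n)+C\log(e+\Delta')$, the condition $h_2\to0$ forces $\Delta'=o(\log n)$. Conversely, suppose $\Delta'=o(\log n)$. For a small $c>0$, either $\Delta'\le n^{-c}$ or $\mathcal I_*\ge\sqrt n$. In both cases $h_2\to0$. \hfill$\Box$

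\subsection{Proof of Theorem \ref{thm:adapt}}

Write $\lambda(h):=\Delta H(h)$. Define $\lambda_0(h)$ as $\hat\lambda(h)$, with $\varphi$ in place of $\hat\varphi$. By Lemma \ref{lem:exp}(i),
\[
c_1^2\big(\lambda(h)\wedge\log n\big)\le\lambda_0(h)\le2\lambda(h).
\]
Thus $\bar V(h):=e^{6\lambda_0(h)/c_1^2}V^+(h)$ is nonincreasing on $\mathcal H$, and
\begin{equation}\label{eq:Vbar}
1\wedge e^{6\lambda(h)}V^+(h)\le\bar V(h)\le e^{\kappa\lambda(h)}V^+(h).
\end{equation}
For the left inequality when $\lambda(h)>\log n$, note that $V^+(h)\ge n^{-1/2}$.

The map $t\mapsto\log(t\vee n^{-1/4})$ is $n^{1/4}$-Lipschitz. So for every $r\ge1$, each of the at most $C\log n$ integrals in $\hat\lambda$ is within $C_rn^{-1/4}$ of its deterministic version in $L_r(\PP)$. By Markov's inequality, $\max_{\mathcal H}|\hat\lambda-\lambda_0|\le1$ with probability at least $1-Cn^{-p\bar s}$.

Since $\|f\|\le R$, truncation does not increase the error, and $\|\check f_h-f\|\le3R$. Let $h^\circ$ be the smallest $h\in\mathcal H$ with $h^s\ge\bar V(h)$. If there is none, the infimum in the theorem is at least $c$ and there is nothing to prove. By \eqref{eq:dev1}, \eqref{eq:dev2} and \eqref{eq:Vbar}, there is an event of probability at least $1-C(h^\circ)^{p\bar s}$ on which
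\[
\max_{\mathcal H}|\hat\lambda-\lambda_0|\le1\qquad\text{and}\qquad\|\check f_h-f\|\le C\big(h^s+\bar V(h)\big)\ \text{ for all }h\in\mathcal H,\ h\le h^\circ .
\]
For $h\in\mathcal H$ with $h<h^\circ$, we have $(h^\circ)^s\le2^s\bar V(h^\circ/2)\le2^s\bar V(h)$. On the event above, therefore, $\|\check f_{h^\circ}-\check f_h\|\le C\bar V(h)\le\hat V(h)$ if $C_1$ is large enough. So $\hat h\ge h^\circ$, and
\[
\|\check f_{\hat h}-f\|\le\hat V(h^\circ)+\|\check f_{h^\circ}-f\|\le C(h^\circ)^s .
\]
The loss is at most $3R$ on the complementary event. Hence $\ell_p(\check f_{\hat h},f)\le C(h^\circ)^s$.

It remains to bound $(h^\circ)^s$ by $C(h^s+e^{\kappa\lambda(h)}V^+(h))$ for every $h\le h_0$. This is clear if $h\ge h^\circ/2$. If $h<h^\circ/2$ and $h^\circ/2\in\mathcal H$, then $(h^\circ/2)^s<\bar V(h^\circ/2)\le e^{\kappa\lambda(h)}V^+(h)$. If $h^\circ$ is the smallest point of $\mathcal H$, then $h^\circ\le2h_T$, and $h_T^s\le h^s+(Th)^{-1/2}$ for every $h$.

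For $\alpha>1-2/p$ we have $h^{2/p-1}\log(1/h)\le Ch^{-\alpha}$, so $V^+(h)\le Ce^{\Delta h^{-\alpha}}(Th)^{-1/2}$. Lemma \ref{lem:solve} then yields the rate $\rate(n,\Delta)$.

For the spectral-free variant, Proposition \ref{prop:path} and \eqref{eq:dev1} apply at every point of the restricted grid. The argument above then holds with $\bar V=V^+$. The only change is that the smallest grid point is now at most $C(h_T\vee\Delta^{1/\alpha})$. \hfill$\Box$

\appendix
\section{Additional proofs}\label{app}

\paragraph*{Proof of Lemma \ref{lem:exp}}
We have $a(u)=\sigma^2u^2/2+\int(1-\cos uy)\nu(dy)$. The upper bound in (i) follows from $1-\cos t\le(t^2/2)\wedge2$. The average of $1-\cos uy$ over $u\in[1/h,2/h]$ is $1-(\sin2t-\sin t)/t$, where $t=y/h$. This function is continuous and positive for $t\ne0$. It is equivalent to $7t^2/6$ at $0$ and tends to $1$ at infinity. So the average of $a$ is at least $c'H(h)$, for an absolute $c'>0$. Since $a\le2H(h)$, the set where $a\ge c'H(h)/2$ has measure at least $c'/(4h)$.

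For (ii), differentiate under the integral sign and use $|y/h|\le1$, together with $|e^{it}-1-it|\le t^2/2$ and $|e^{it}-1|\le|t|$. The bound on the real part follows from $1-\cos t\ge t^2/3$ for $|t|\le2$. \hfill$\Box$

\paragraph*{Proof of Lemma \ref{lem:bias}}
By (B2), $f|_U$ has an extension $\bar f$ supported in a fixed compact set, with $\|\bar f\|_B\le C$. On compact sets, $\theta^{-2}\rho$ and its derivatives are bounded uniformly in $\theta\le1$. By (B1) and (B2),
\[
\|\Phi_h*(\rho\bar f)-\rho\bar f\|_p\le C\theta^2h^s .
\]
The measure $\mu-\rho\bar f\,dy$ vanishes on $U$. For $x\in A$ and $y\notin U$ we have $|\Phi_h(x-y)|\le Ch^{N-1}(1+|y|)^{-N}$, and $\rho(y)\le\theta^2y^2/2$. Hence, on $A$,
\[
|\Phi_h*(\mu-\rho\bar f\,dy)|\le C\theta^2h^{N-1}\big(H(1)+\|\bar f\|_1\big)\le C\theta^2h^s .
\]
It remains to divide by $\rho\ge c\theta^2$. \hfill$\Box$

\paragraph*{Proof of Lemma \ref{lem:struct}}
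Let $\eta:=d/16$, and split $Y=b+Y^{\le\eta}+Y^{>\eta}$ as in the Lévy--Itô decomposition. The variance of $Y^{\le\eta}$ and the mean number of jumps in $Y^{>\eta}$ are at most $C\Delta$. Hence $\PP(|Y-b|>\eta)\le C\Delta$. If $(B+C)\Delta\ge1$, the whole law has mass at most $CB^2\Delta^2$ and can be assigned to $\pi$. Otherwise the events $\{|Y|\le\eta\}$ and $\{|Y-b|\le\eta\}$ intersect, so $|b|\le2\eta$.

The variable $Y^{\le\eta}$ is the terminal value of a Lévy martingale with jumps bounded by $\eta$. To end outside $[-5\eta,5\eta]$, this martingale must leave $[-2\eta,2\eta]$ and then move by more than $2\eta$ again. By the strong Markov property and Doob's inequality, $\PP(|Y^{\le\eta}|>5\eta)\le C\Delta^2$. The probability that $Y^{>\eta}$ contains two or more jumps is also at most $C\Delta^2$. We assign these two events to $\pi$.

Outside them, $|b+Y^{\le\eta}|<d/2$. So $Y\in A^{d/2}$ requires exactly one large jump, and this jump must lie in $U$. The contribution of this case is at most $2\Delta f\1_U$ convolved with the law of $b+Y^{\le\eta}$. Its norms in $L_1$ and $L_p$ are at most $C\Delta$. \hfill$\Box$

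\paragraph*{Proof of Lemma \ref{lem:sum}}
If $\beta>1$, divide $\zeta$ and $Z$ by $\beta^{1/2}$. So we may assume $\beta\le1$. Since $Z\le1$ and $\omega_h*\Pi\le1/h$, we have $\E|\zeta(x)|^r\le h^{1-r}(\omega_h*\Gamma)(x)$ for $r\ge2$. By \eqref{eq:reg} and Young's inequality,
\[
\|\omega_h*\Gamma\|_{L_t(A)}\le C\beta\Delta(1+\Delta h^{1/t-1}),\qquad1\le t\le p .
\]
For $p\ge2$, apply Rosenthal's inequality at each $x$ and integrate, using $t=p/2$ and $t=1$. This gives
\[
\E\|\mathcal S\|^p\le C\Big(\frac{\beta(1+\Delta h^{2/p-1})}{Th}\Big)^{p/2}+\frac{C\beta(1+\Delta)}{(Th)^{p-1}}\le C\beta(1+\Delta)V(h)^p .
\]
For $p<2$, $\E\|\mathcal S\|^2\le C\E\|\mathcal S\|_{L_2(A)}^2\le C\beta(1+\Delta)/(Th)$. This proves the first claim.

For the second we use the Fuk--Nagaev inequality of \cite[Section 3]{EL}. Let $\xi_i$ be independent centered random elements of a separable Banach space, and let $q>2$. Let $\Sigma^2$ be the supremum of $\sum_i\E\langle\xi_i,v\rangle^2$ over the unit ball of the dual. Then for all $t>0$,
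\[
\PP\Big(\Big\|\sum_i\xi_i\Big\|\ge2\E\Big\|\sum_i\xi_i\Big\|+t\Big)\le e^{-t^2/(3\Sigma^2)}+C_qt^{-q}\sum_i\E\|\xi_i\|^q .
\]
We take $\xi_i=(\zeta_i-\E\zeta_i)/T$ in $L_p(A)$. Let $p'$ be conjugate to $p$, let $v$ be supported in $A$ with $\|v\|_{p'}\le1$, and put $u:=\omega_h*|v|$. Then $\|u\|_\infty\le Ch^{1/p-1}$ and $\|u\|_{p'}\le C$, and $u\le Ch^3$ outside $A^{d/4}$. Hence
\[
\E\langle\zeta,v\rangle^2\le\int u^2d\Gamma\le C\beta\big(\Delta h^{1/p-1}+\Delta^2h^{2/p-2}\big),
\]
and so
\[
\Sigma^2\le C\beta\Big(\frac{h^{1/p}}{Th}+\frac{h^{2/p-2}}n\Big)\le\frac{C\beta V^+(h)^2}{\log(1/h)}.
\]
For $\Delta\le1$ we also have $\E\|\zeta\|^q\le\int\|\omega_h(\cdot-y)\|^q\,\Gamma(dy)\le C\beta\Delta h^{q/p-q}$. Therefore
\[
\sum_i\E\|\xi_i\|^q\le C\beta(Th)^{1-q}h^{q/p-1}.
\]
Take for $t$ a large multiple of $\beta^{1/q}V^+(h)$. Since $Th\ge1$, both terms of the inequality are at most $Ch^{q/p-1}$. The first claim bounds $\E\|\mathcal S\|$, which completes the proof. \hfill$\Box$

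\paragraph*{Proof of Lemma \ref{lem:chi}}
Put $\mathfrak a:=\Lambda*g$ and $\mathfrak b:=\Lambda*F^{*r}$. We have
\[
(F+g)^{*j}-F^{*j}=g*\sum_{i<j}(F+g)^{*i}*F^{*(j-1-i)},
\]
and the last sum is bounded by $2^jF^{*(j-1)}$. The densities $F$ and $F+g$ have the same mass. The difference $P_{F+g}-P_F$ is therefore absolutely continuous, and
\begin{align*}
|P_{F+g}-P_F|&\le e^{-\Delta\|F\|_1}\sum_{j\ge1}\frac{(2\Delta)^j}{j!}\,|\mathfrak a|*F^{*(j-1)},\\
P_F&\ge e^{-\Delta\|F\|_1}\sum_{j\ge1}\frac{\Delta^{j-1+r}}{(j-1+r)!}\,\mathfrak b*F^{*(j-1)}.
\end{align*}
By Cauchy--Schwarz, $(\sum x_j)^2/\sum y_j\le\sum x_j^2/y_j$. Likewise $(|\mathfrak a|*G)^2/(\mathfrak b*G)\le(\mathfrak a^2/\mathfrak b)*G$ for every finite positive measure $G$. Since $\|F\|_1\le1$,
\[
\chi^2(P_{F+g},P_F)\le\Delta^{2-r}\sum_{j\ge1}\frac{4^j(j+1)\Delta^{j-1}}{j!}\int\frac{\mathfrak a^2}{\mathfrak b}\le8\Delta^{2-r}e^{4\Delta}\int\frac{\mathfrak a^2}{\mathfrak b}.
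\]
\hfill$\Box$

\paragraph*{Proof of Lemma \ref{lem:solve}}
Put $\mathcal I_*:=\mathcal I(\Delta^{1/\alpha})$ and $\mathcal L:=\log(e+\mathcal I_*)\ge1$, so that $\Delta h_2^{-\alpha}=\mathcal L$. The function $\mathcal I$ is increasing and $\mathcal I(h_1)=1$. Both of its exponents lie in $[2s,2s+2]$. For $h\ge B\bar h$ it follows that
\[
\mathcal I(h)\ge B^{2s}\max\big(1,\mathcal I_*\mathcal L^{-(2s+2)/\alpha}\big)\ge cB^{2s}e^{\mathcal L/2},\qquad\kappa'\Delta h^{-\alpha}\le\kappa'B^{-\alpha}\mathcal L .
\]
This gives the first inequality for large $B$.

Now let $h\le\bar h/B$. If $\bar h=h_1$, then $\mathcal I(h)\le1$. If $\bar h=h_2$, then $h\le\Delta^{1/\alpha}$, so $\mathcal I(h)\le\mathcal I_*\le e^{\mathcal L}$. In this case $\kappa'\Delta h^{-\alpha}\ge\kappa'B^\alpha\mathcal L\ge\mathcal L$ for large $B$. \hfill$\Box$

\end{document}
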